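\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{url,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\CK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Flat $(r,D,R)$-diagrams]{On flat $(r,D,R)$-Blaschke-Santal\'o diagrams: dimension-free stability of parallelotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52A21, 52A35, 52A40, 46B07}

\begin{abstract}
The Blaschke-Santal\'o diagram for the inradius, diameter, and circumradius degenerates to a segment exactly when the gauge is a parallelotope. We prove that this characterization is stable, uniformly in the dimension. If the Jung constant of a convex body is $(1+\eps)/2$ with $\eps\le 1/16$, then its Banach-Mazur distance to the cube lies between $1+\eps$ and $1+2\eps+40\eps^2$, and the factor $2$ is optimal. This is a stability version of the theorems of Sz\H okefalvi-Nagy and Nachbin. It contains Zippin's theorem on finite-dimensional $\mathcal P_\lambda$ spaces with small $\lambda$, which we obtain for all $\lambda\le 7/6$ with a linear error term. Finally, $1/\sqrt2$ is the exact threshold for the Jung constant below which every body has a projection of proportional dimension at bounded distance from a cube.
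\end{abstract}

\maketitle

\section{Introduction}

Denote by $\CK^n$ the family of non-empty compact convex subsets of $\R^n$, and call $C\in\CK^n$ a \emph{gauge} if it has interior points. For $K\in\CK^n$, the \emph{circumradius} $R(K,C)$ is the least $\lambda\ge0$ for which $\lambda C$ covers a translate of $K$, and the \emph{inradius} $r(K,C)$ is the greatest $\lambda\ge 0$ for which $K$ covers a translate of $\lambda C$. The \emph{diameter} is $D(K,C)=2\max_{x,y\in K}R(\{x,y\},C)$. Leaving out singletons, the values of
\[
f(K,C)=\left(\frac{r(K,C)}{R(K,C)},\frac{D(K,C)}{2R(K,C)}\right),\qquad K\in\CK^n,
\]
form the \emph{$(r,D,R)$-Blaschke-Santal\'o diagram} $f(\CK^n,C)\subset[0,1]^2$.

Our goal is to recover the shape of the gauge from the size of its diagram, with estimates in which the dimension does not appear.

Diagrams of this kind go back to Blaschke \cite{Bl16} and to Santal\'o \cite{Sa61}, who computed $f(\CK^2,\B_2)$ for the euclidean disc $\B_2$. Brandenberg and Gonz\'alez Merino \cite{BrGM21} began their study for arbitrary gauges. They determined the union of all planar diagrams and showed that, for $n\geq 2$, every diagram contains the segment from $(0,1)$ to $(1,1)$ and coincides with it if and only if $C$ is a parallelotope. Euclidean $3$-space and Minkowski spaces of arbitrary dimension were later treated in \cite{BGR25,BGR26}.

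How far the diagram reaches below that segment is measured by the \emph{Jung constant} $j_C=\sup_K R(K,C)/D(K,C)\geq 1/2$. Indeed, the \emph{height} of the diagram is
\[
h(C)=1-\frac1{2j_C}.
\]
Equivalently, $2j_C$ is the least $\lambda$ with the following Helly-type property: whenever translates $x^i+C$ meet pairwise, the sets $x^i+\lambda C$ have a common point. That $j_C=1/2$ holds only for parallelotopes is a theorem of Sz\H okefalvi-Nagy \cite{SzNa}. For normed spaces it belongs to Nachbin's description of the spaces with the Hahn-Banach extension property \cite{Na50}, see also \cite{Am85,Da77,Gr60}.

Large Jung constants are related to simplices \cite{Bo38}, and stability near the simplex has been studied in detail, see \cite{BGG26,Sc09}. At the lower end, compactness shows that in each fixed dimension a Jung constant close to $1/2$ forces $C$ to be close to a parallelotope. We know of no such statement that holds uniformly in $n$.

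Our main result provides one. Let $Q^n=[-1,1]^n$ and let
\[
d(C)=\min_{A\in GL(n)}\frac{R(A(C),Q^n)}{r(A(C),Q^n)}
\]
be the \emph{Banach-Mazur distance} from $C$ to the cube. No symmetry of $C$ is assumed.

\begin{thm}\label{thm:main}
Let $C\in\CK^n$ be a gauge and $\eps=2j_C-1$. If $\eps\le 1/16$, then
\[
1+\eps\le d(C)\le 1+2\eps+40\eps^2 .
\]
\end{thm}

The lower bound is elementary and holds for every $\eps$. Together, the two bounds say that the height of the diagram and $\min\{d(C)-1,1\}$ agree up to absolute constants.

\begin{cor}\label{cor:height}
Every gauge $C\in\CK^n$ satisfies
\[
\min\left\{\frac{d(C)-1}{5},\frac1{17}\right\}\le h(C)\le\frac{d(C)-1}{d(C)}.
\]
\end{cor}

The linear term of the upper bound in Theorem \ref{thm:main} is optimal in every dimension $n\ge2$, as hexagonal prisms show.

\begin{thm}\label{thm:hexagons}
For every $n\ge2$ there are centrally symmetric gauges $C\in\CK^n$ for which $\eps=2j_C-1$ is positive and arbitrarily small, and
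\[
d(C)\ge 1+2\eps-3\eps^2 .
\]
\end{thm}

The closest earlier result comes from Banach space theory. A real normed space $X$ is a \emph{$\mathcal P_\lambda$ space} if it is the range of a projection of norm at most $\lambda$ in every Banach space containing it. It is a classical problem whether the distance of an $n$-dimensional $\mathcal P_\lambda$ space to $\ell_\infty^n$ is bounded in terms of $\lambda$ alone, see \cite{Zi03}. Bourgain \cite{Bo82} showed that such a space contains an isomorphic copy of $\ell_\infty^m$ with $m$ proportional to $n$. Zippin \cite{Zi81} answered the question affirmatively for $\lambda$ sufficiently close to $1$, with a bound that tends to $1$ as $\lambda\to1$.

The unit ball $C$ of a $\mathcal P_\lambda$ space satisfies $2j_C\le\lambda$, so Theorem \ref{thm:main} contains Zippin's theorem. Its hypothesis provides no linear projection, only one approximate center for each set. If a projection is available, our method works in a wider range.

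\begin{thm}\label{thm:projections}
Let $C$ be the unit ball of an $n$-dimensional real $\mathcal P_\lambda$ space with $\lambda\le7/6$. Then
\[
d(C)\le 1+5(\lambda-1).
\]
\end{thm}

We do not claim that the range $\eps\le1/16$ in Theorem \ref{thm:main} is optimal, but some restriction is needed. By Jung's theorem \cite{Ju01}, the euclidean ball $\B_2\subset\R^n$ has $j_{\B_2}=\sqrt{n/(2(n+1))}<1/\sqrt2$, while $d(\B_2)=\sqrt n$. Below $1/\sqrt2$ a large part of the conclusion survives.

\begin{thm}\label{thm:threshold}
Let $C\in\CK^n$ be a gauge with $\gamma=1-2j_C^2>0$. Then there are $m\ge\gamma n/2$ and a surjective linear map $F:\R^n\to\R^m$ such that
\[
d(F(C))\le\frac4\gamma .
\]
\end{thm}

Every $m$-dimensional linear image of $\B_2$ has distance $\sqrt m$ from the cube. Hence no such statement, with constants independent of $n$, holds for the class $j_C\le 1/\sqrt2$.

The proof of Theorem \ref{thm:main} builds $n$ unit vectors that imitate the coordinate vectors of $\ell_\infty^n$, one at a time. We measure the quality of such a system by a number in $[0,1]$, its margin. In every normed space one more vector can be gained at the price of halving the margin. A small Jung constant, on the other hand, rules out a whole interval of values for the best possible margin. This interval is too long to be crossed by halving, and so the errors do not accumulate.

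We proceed as follows. Section \ref{sec:prelim} fixes the notation and collects some auxiliary facts. In Section \ref{sec:crosses} we introduce the systems of vectors just mentioned and show how they control the distance to the cube. Section \ref{sec:main} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:height}. Theorems \ref{thm:hexagons}, \ref{thm:projections}, and \ref{thm:threshold} are proved in Section \ref{sec:further}, which ends with an open problem.

\section{Notation and preliminary results}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$ and $|\cdot|$ for the euclidean norm, and $K\subset_tL$ means that a translate of $K$ is contained in $L$. An inequality containing $\pm$ is meant to hold for both signs.

For a gauge $C$ we put
\[
\eps=2j_C-1\qquad\text{and}\qquad B=\tfrac12(C-C),
\]
and $\|\cdot\|$ denotes the norm with unit ball $B$. Since $R(\{x,y\},C)\le\lambda$ if and only if $x-y\in\lambda(C-C)$, we have
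\[
D(K,C)=D(K,B)=\max_{x,y\in K}\|x-y\| .
\]
Two balls $x+\alpha B$ and $y+\beta B$ meet if and only if $\|x-y\|\le\alpha+\beta$.

Two classical results will be used. The first is the Borsuk-Ulam theorem.

\begin{prop}\label{prop:BU}
If $m<n$, then every odd continuous map from the unit sphere of a norm on $\R^n$ to $\R^m$ has a zero.
\end{prop}

The second is the lemma of Dvoretzky and Rogers \cite{DvRo}, needed only for Theorem \ref{thm:threshold}.

\begin{prop}\label{prop:DR}
Assume that $\B_2$ is the ellipsoid of maximal volume in $B$. Then $\|x\|\le|x|$ for all $x$, and there is an orthonormal basis $v^1,\dots,v^n$ with $\|v^i\|^2\ge1-(i-1)/n$ for $i\in[n]$.
\end{prop}

This form follows from John's decomposition of the identity \cite{Ba97}. For every subspace $E$ there is a contact point whose orthogonal projection onto $E$ has squared length at least $\dim(E)/n$. One obtains $v^i$ by normalizing this projection for $E=\{v^1,\dots,v^{i-1}\}^\perp$.

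\begin{lem}\label{lem:basic}
Every gauge $C$ satisfies $j_B\le j_C$ and $2j_C\le d(C)$.
\end{lem}

\begin{proof}
Let $D(K,C)=2$ and $\lambda=2j_C$. Since also $D(-K,C)=2$, there are $u,v$ with $K\subset u+\lambda C$ and $-K\subset v+\lambda C$. Writing $x=\frac12(x-(-x))$ for $x\in K$, we get $K\subset\frac12(u-v)+\lambda B$. This proves the first claim.

For the second, we may assume by affine invariance that $Q^n\subset C\subset_t d(C)Q^n$. Then $K-K\subset C-C\subset2d(C)Q^n$, so each coordinate varies by at most $2d(C)$ on $K$. Hence $K\subset_td(C)Q^n\subset d(C)C$.
\end{proof}

The Jung constant concerns balls of equal size. A standard enlargement lets us treat different radii, with an additive error.

\begin{lem}\label{lem:balls}
Let $a^i+\rho_iB$, $i\in[k]$, be pairwise intersecting balls with $0\le\rho_i\le1$. Then there is $z\in\R^n$ with
\[
\|z-a^i\|\le\rho_i+\eps\qquad\text{for all }i\in[k].
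\]
\end{lem}

\begin{proof}
The convex hull $K$ of the balls $a^i+(1-\rho_i)B$ has diameter at most $2$, because $\|a^i-a^l\|+(1-\rho_i)+(1-\rho_l)\le2$ for all $i,l$. By Lemma \ref{lem:basic}, $K\subset z+(1+\eps)B$ for some $z$. Thus $\|z-a^i\|+1-\rho_i\le1+\eps$.
\end{proof}

\section{Crosses and what they reveal about the gauge}\label{sec:crosses}

Let $s\in[0,1]$. We call $x^1,\dots,x^m\in\R^n$ an \emph{$m$-cross with margin $s$} if
\[
\|x^i\|=1\quad\text{for all }i\qquad\text{and}\qquad\|x^i\pm x^k\|\le2-s\quad\text{for all }i\ne k .
\]
A cross with margin $s$ also has every smaller margin, and any $m$ unit vectors form a cross with margin $0$. By compactness there is a largest $s\in[0,1]$ for which an $m$-cross with margin $s$ exists. We denote it by $s_m$, so that $s_1=1$.

The coordinate vectors of $\ell_\infty^n$ form an $n$-cross with margin $1$. The number $2-s_2$ is the Sch\"affer constant of the norm, see \cite{GaLa}. Metric configurations like $\{\pm x^i : i\in[m]\}$ are those that produce $m$-dimensional cells in the tight span of Dress \cite{Dr84}, but we will not need this.

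It is enough to find vectors of roughly equal length.

\begin{lem}\label{lem:normalize}
Let $m\ge2$, $\alpha>0$, and $z^1,\dots,z^m\in\R^n$ with $\|z^i\|\ge\alpha$ for all $i$ and $\|z^i\pm z^k\|\le\beta$ for all $i\ne k$. Then $2-s_m\le\beta/\alpha$.
\end{lem}

\begin{proof}
Put $y^i=z^i/\|z^i\|$. Since $\alpha/\|z^i\|\le1$, the vectors $\alpha(y^i\pm y^k)$ lie in the parallelogram with vertices $\pm z^i\pm z^k$. Hence $\|y^i\pm y^k\|\le\beta/\alpha$. As $\max\|y^i\pm y^k\|\ge1$, we have $\beta/\alpha\ge1$. If $\beta/\alpha\le2$, the $y^i$ form a cross with margin $2-\beta/\alpha$, and otherwise the claim is trivial.
\end{proof}

The next lemma turns a cross into a cube. The small ball included in the sets $K_\sigma$ below is what produces the optimal factor $2$ in Theorem \ref{thm:main}.

\begin{lem}\label{lem:cube}
Assume that there is an $m$-cross with margin $s$. Let $\theta=2-s$ and assume that $s>\eps\theta$. Then there is a surjective linear map $F:\R^n\to\R^m$ with
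\[
d(F(C))\le\frac{s+\eps\theta}{s-\eps\theta}.
\]
In particular, for $m=n$ the same bound holds for $d(C)$.
\end{lem}

\begin{proof}
Let $x^1,\dots,x^m$ be the cross and $Q=Q^m$. Choose linear functionals $F_i$ with $F_i(x^i)=1$ and $|F_i(x)|\le\|x\|$ for all $x$, and let $F=(F_1,\dots,F_m)$. Each $F_i$ varies by at most $2$ on $C$, so
\begin{equation}\label{eq:outer}
F(C)\subset v+Q
\end{equation}
for some $v\in\R^m$. It remains to bound $\rho=r(F(C),Q)\geq 0$ from below. Since $F(B)=\frac12(F(C)-F(C))$, we have $\rho Q\subset F(B)$.

For $\sigma\in\{-1,1\}^m$ let
\[
K_\sigma=\conv\big(\{-2\sigma_ix^i:i\in[m]\}\cup2(\theta-1)B\big).
\]
Two of the points $-2\sigma_ix^i$ are at distance at most $2\theta$. Each of them is within $2+2(\theta-1)=2\theta$ of every point of the ball, and the ball has diameter $4(\theta-1)\le2\theta$. Therefore $D(K_\sigma,C)\le2\theta$. With $\lambda=(1+\eps)\theta$, the definition of $j_C$ gives $c^\sigma\in\R^n$ such that $c^\sigma+K_\sigma\subset\lambda C$. Note that $2-\lambda=s-\eps\theta>0$.

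Put $p^\sigma=F(c^\sigma)-\lambda v$. By \eqref{eq:outer} we have $p^\sigma-2\sigma_iF(x^i)\in\lambda Q$, and the $i$-th coordinate yields
\[
\sigma_ip^\sigma_i\ge2-\lambda\qquad\text{for all }i\in[m].
\]
Given $u\in\R^m$, choose $\sigma$ with $\sigma_iu_i=|u_i|$ for all $i$. Then $u^Tp^\sigma\ge(2-\lambda)\sum_i|u_i|$. Comparing support functions, we obtain
\begin{equation}\label{eq:inner}
(2-\lambda)Q\subset\conv\big(\{p^\sigma:\sigma\in\{-1,1\}^m\}\big).
\end{equation}

The ball in $K_\sigma$ shows that $p^\sigma+2(\theta-1)\rho Q\subset\lambda F(C)-\lambda v$ for every $\sigma$. By \eqref{eq:inner} and convexity,
\[
\big(2-\lambda+2(\theta-1)\rho\big)Q\subset_t\lambda F(C).
\]
Hence $2-\lambda+2(\theta-1)\rho\le\lambda\rho$. Since $\lambda-2(\theta-1)=s+\eps\theta$, this means that
\[
\rho\ge\frac{s-\eps\theta}{s+\eps\theta}>0 .
\]
Thus $F$ is surjective, and \eqref{eq:outer} gives $d(F(C))\le1/\rho$. For $m=n$ the map $F$ is invertible, so $d(C)=d(F(C))$.
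\end{proof}

\section{Almost minimal diagrams -- proof of the main result}\label{sec:main}

In view of Lemma \ref{lem:cube} we have to show that $s_n$ is close to $1$. The first step holds for every norm. Either a new vector can be added to a given cross, or one of its vectors can be split into two. Passing from a pair of vectors to their sum and difference is a familiar device for the James and Sch\"affer constants, see \cite{GaLa}. Here it has to respect the remaining vectors as well.

\begin{lem}\label{lem:halving}
If $1\le m<n$, then $s_{m+1}\ge s_m/2$.
\end{lem}

\begin{proof}
Let $x^1,\dots,x^m$ be a cross with margin $s_m$, and put
\[
\theta=2-s_m,\qquad\theta'=2-\frac{s_m}2=1+\frac\theta2 .
\]
Then $\theta\le\theta'$ and $3/2\le\theta'\le2$. Applying Proposition \ref{prop:BU} to the odd map $x\mapsto(\|x^i+x\|-\|x^i-x\|)_{i\in[m]}$, we find $x$ with $\|x\|=1$ and
\[
\|x^i+x\|=\|x^i-x\|\qquad\text{for all }i\in[m].
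\]
After relabeling, assume that the largest of these $m$ numbers is $N=\|x^1\pm x\|$. If $N\le\theta'$, then $x^1,\dots,x^m,x$ is a cross with margin $s_m/2$ and we are done.

So let $\theta'<N\le2$. We replace $x^1$ by the two unit vectors
\[
y^+=\frac{x^1+x}N\qquad\text{and}\qquad y^-=\frac{x^1-x}N .
\]
They satisfy $\|y^+\pm y^-\|=2/N\le4/3\le\theta'$. Next, let $y\in\{y^+,y^-\}$ and write $Ny=x^1+w$ with $w\in\{x,-x\}$. For $z\in\{x^k,-x^k\}$ with $k\ge2$ we have
\[
N(y+z)=(x^1+z)+(N-1)(w+z)+(2-N)w .
\]
All coefficients are non-negative, $\|x^1+z\|\le\theta$, and $\|w+z\|\le N$ by the choice of $N$. Using $\theta+2=2\theta'$, we obtain
\[
N\|y+z\|\le\theta+(N-1)N+2-N=N\theta'+(N-2)(N-\theta')\le N\theta'.
\]
Hence $y^+,y^-,x^2,\dots,x^m$ is an $(m+1)$-cross with margin $s_m/2$.
\end{proof}

The second step uses the Jung constant to improve a cross without losing any of its vectors. In $\ell_\infty^n$ one would shrink each coordinate of $x^i$ towards zero by $1-s$, so that only the peaks remain. We imitate this operation by intersecting balls. The fact that an additive error in a Helly-type property need not grow when several points are chosen in turn is known from the theory of coarsely injective metric spaces \cite{CCGHO,La13}.

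\begin{lem}\label{lem:gap}
Let $m\ge2$. If $\eps<s_m\le1-\eps$, then
\[
(1-s_m)(s_m-\eps)\le3\eps .
\]
\end{lem}

\begin{proof}
Let $s=s_m$ and let $x^1,\dots,x^m$ be a cross with margin $s$. We construct $z^1,\dots,z^m$ successively such that
\begin{enumerate}[(a)]
\item $\|z^i-x^i\|\le1-s+\eps$,
\item $\|z^i\|\le s+\eps$,
\item $\|z^i\pm x^k\|\le1+\eps$ for all $k\in[m]\setminus\{i\}$,
\item $\|z^i\pm z^k\|\le s+2\eps$ for all $k<i$.
\end{enumerate}
Suppose that $z^1,\dots,z^{i-1}$ have been chosen, and consider the balls
\[
x^i+(1-s)B,\qquad sB,\qquad\pm x^k+B\quad(k\ne i),\qquad\pm z^k+(s+\eps)B\quad(k<i).
\]
Their radii are at most $1$. All of them except possibly the first contain the origin; for the last group this is (b). The first ball meets each of the others, because
\[
\|x^i\|=(1-s)+s,\qquad\|x^i\pm x^k\|\le(1-s)+1,\qquad\|x^i\pm z^k\|\le(1-s)+(s+\eps),
\]
where the last inequality is (c) for $z^k$. Thus the balls meet pairwise, and Lemma \ref{lem:balls} provides a point $z^i$ satisfying (a)--(d).

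By (a) we have $\|z^i\|\ge s-\eps>0$. Together with (d) and Lemma \ref{lem:normalize}, this gives
\[
2-s\le\frac{s+2\eps}{s-\eps}=1+\frac{3\eps}{s-\eps},
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is part of Lemma \ref{lem:basic}. For the upper bound, consider the interval $I=[17/48,17/24]$. The concave function $s\mapsto(1-s)(s-1/16)$ takes the value $217/1152$ at both endpoints of $I$. Hence every $s\in I$ satisfies $\eps<s\le1-\eps$ and
\[
(1-s)(s-\eps)\ge\frac{217}{1152}>\frac{216}{1152}=\frac3{16}\ge3\eps .
\]
By Lemma \ref{lem:gap}, none of the numbers $s_m$ lies in $I$.

We have $s_1=1$. If $m<n$ and $s_m>17/24$, then $s_{m+1}>17/48$ by Lemma \ref{lem:halving}, and since $s_{m+1}\notin I$ it follows that $s_{m+1}>17/24$. By induction, $s_n>17/24$.

Now either $s_n\ge1-\eps$, or Lemma \ref{lem:gap} applies and gives
\[
1-s_n\le\frac{3\eps}{17/24-1/16}=\frac{144}{31}\eps\le5\eps .
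\]
In both cases there is an $n$-cross with margin $s=1-5\eps$. With $\theta=1+5\eps$ we have $s-\eps\theta=1-6\eps-5\eps^2\ge3/5$. Lemma \ref{lem:cube} now yields
\[
d(C)\le1+\frac{2\eps(1+5\eps)}{1-6\eps-5\eps^2}=1+2\eps+\frac{2\eps^2(11+5\eps)}{1-6\eps-5\eps^2}\le1+2\eps+40\eps^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:height}]
The upper bound restates $2j_C\le d(C)$. For the lower bound we may assume that $h(C)=\eps/(1+\eps)\le1/17$, that is, $\eps\le1/16$. Then Theorem \ref{thm:main} gives
\[
d(C)-1\le\frac92\eps\le\frac92\cdot\frac{17}{16}\,h(C)\le5h(C).\qedhere
\]
\end{proof}

\begin{rem}
The theorem of Sz\H okefalvi-Nagy was not used above, so the case $\eps=0$ gives another proof of it. In that case it even suffices to know that $D(K,C)=2R(K,C)$ for all sets $K$ of at most four points \cite{Ha56}. No fixed number of points is enough for Theorem \ref{thm:main}. Indeed, let $C$ be the unit ball of $\ell_p^n$ with $p\ge2$, let $K$ consist of $k\ge2$ points, and let $c$ be the center of its coordinate bounding box. Every $x\in K$ satisfies
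\[
\|x-c\|^p\le2^{-p}\sum_{\{y,z\}\subset K}\|y-z\|^p .
\]
Hence $2R(K,C)/D(K,C)\le\binom k2^{1/p}$, which is close to $1$ for large $p$ and all $n$. However, $d(C)=n^{1/p}$ is unbounded in $n$.
\end{rem}

\section{The role of hexagons, projections, and the euclidean ball}\label{sec:further}

We first cut two opposite corners off a square.

\begin{proof}[Proof of Theorem \ref{thm:hexagons}]
Let $0<t\le1/3$ and $W=(1+t)/(1-t)$. Put $g(x)=W(x_1+x_2)/2$ and
\[
C=\{x\in Q^n:|g(x)|\le1\}.
\]

We begin by showing that $\eps\le t$. Let $D(K,C)\le2$. After a translation we have $K\subset Q^n$. Then $g(K)$ is an interval of length at most $2$ in $[-W,W]$, so $g(K)\subset[\mu-1,\mu+1]$ for some $\mu$ with $|\mu|\le W-1$. Let $\tau=\mu/(W+1)$ and $c=(\tau,\tau,0,\dots,0)^T$. Then $|\tau|\le t$ and $\mu-g(c)=\tau$. Hence $|x_i-c_i|\le1+t$ and $|g(x-c)|\le1+t$ for all $x\in K$ and $i\in[n]$, that is, $K\subset c+(1+t)C$.

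Next let $d=d(C)$. Passing to difference bodies, we find a parallelotope $P=-P$ with $C\subset P\subset dC$. Put $\rho=1/(W-1)$ and
\[
a^1=(\rho+1,\rho-1,0,\dots,0)^T,\qquad a^2=(\rho-1,\rho+1,0,\dots,0)^T .
\]
Since $W\rho=\rho+1$, we have $\|a^1\|=\|a^2\|=\rho+1$ and $\|a^1-a^2\|=2$. Thus $\rho C$, $a^1+C$, and $a^2+C$ meet pairwise, and so do $\rho P$, $a^1+P$, and $a^2+P$. These are parallelotopes with parallel facets, so they have a common point $x$. From $\|x-a^i\|\le d$ we get $x_1,x_2\ge\rho+1-d$, and therefore
\[
W(\rho+1-d)\le g(x)\le\|x\|\le d\rho .
\]
Solving for $d$ gives
\[
d\ge\frac{W^2}{W^2-W+1}=\frac{(1+t)^2}{1+3t^2}\ge1+2t-3t^2,
\]
where the last step is equivalent to $t^2(3t-1)^2\ge0$.

In particular $d>1$, so $\eps>0$ by Theorem \ref{thm:main}. Since $\eps\le t$ and $2t-3t^2$ is increasing on $[0,1/3]$, the claim follows by letting $t\to0$.
\end{proof}

For a $\mathcal P_\lambda$ space, the truncation imitated in Lemma \ref{lem:gap} can be carried out literally in a larger space and then projected back.

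\begin{proof}[Proof of Theorem \ref{thm:projections}]
Regard $X=(\R^n,\|\cdot\|)$ as a subspace of $\ell_\infty(\Gamma)$ for a suitable set $\Gamma$, and let $P$ be a projection onto $X$ of norm at most $\lambda$. If $K\subset X$ has diameter $2$, then the function $c=\frac12(\sup K+\inf K)$, defined pointwise, is within distance $1$ of every $x\in K$. Hence $\|x-Pc\|\le\lambda$ for all $x\in K$, which shows that $\eps\le\lambda-1\le1/6$.

We claim that no $s_m$ lies in $[3/8,3/4]$. Suppose that $s=s_m$ does, so that $m\ge2$, and let $x^1,\dots,x^m$ be a cross with margin $s$. For $\omega\in\Gamma$ and $i\ne k$ we have $|x^i(\omega)|+|x^k(\omega)|\le2-s$. Define $y^i\in\ell_\infty(\Gamma)$ by
\[
y^i(\omega)=\sign(x^i(\omega))\max\{|x^i(\omega)|-(1-s),0\}.
\]
Then $\|x^i-y^i\|\le1-s$. Moreover $|y^i(\omega)|+|y^k(\omega)|\le s$ for $i\ne k$: each term is at most $s$, and if both are positive their sum is at most $2-s-2(1-s)=s$.

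Let $\eta=1-1/\lambda\le1/7$. Since $Px^i=x^i$, we obtain
\[
\|Py^i\|\ge1-\lambda(1-s)=\lambda(s-\eta)>0\qquad\text{and}\qquad\|Py^i\pm Py^k\|\le\lambda s .
\]
Lemma \ref{lem:normalize} gives $2-s\le s/(s-\eta)$, that is, $(1-s)(s-\eta)\le\eta\le1/7$. But the concave function $s\mapsto(1-s)(s-1/7)$ takes the values $65/448$ and $68/448$ at $3/8$ and $3/4$, and both exceed $1/7=64/448$. This contradiction proves the claim.

Starting from $s_1=1$, Lemma \ref{lem:halving} and induction now give $s_n>3/4$. We apply Lemma \ref{lem:cube} with $s=3/4$ and $\theta=5/4$. Since $s-\eps\theta\ge13/24$, we conclude that
\[
d(C)\le1+\frac{2\eps\theta}{s-\eps\theta}\le1+\frac{60}{13}\eps\le1+5(\lambda-1).\qedhere
\]
\end{proof}

Finally, every norm admits crosses of proportional size whose margin is almost the euclidean one, $2-\sqrt2$. This is why the euclidean ball determines the threshold.

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
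Note that $\gamma\le1/2$, and let $m=\lceil\gamma n/2\rceil$. After a linear transformation, Proposition \ref{prop:DR} provides $v^1,\dots,v^m$ with $\|v^i\|\ge\sqrt{1-\gamma/2}$ and $\|v^i\pm v^k\|\le\sqrt2$ for $i\ne k$. By Lemma \ref{lem:normalize}, or trivially if $m=1$, there is an $m$-cross with margin $s=2-\theta$, where
\[
\theta=\sqrt{\frac2{1-\gamma/2}}\in(1,2).
\]
Using $1+\eps=2j_C=\sqrt{2(1-\gamma)}$ and $1-\gamma\le(1-\gamma/2)^2$, we find
\[
(1+\eps)\theta=2\sqrt{\frac{1-\gamma}{1-\gamma/2}}\le2\sqrt{1-\gamma/2}\le2-\frac\gamma2 .
\]
Thus $s-\eps\theta\ge\gamma/2$, while $s+\eps\theta=2-(1-\eps)\theta\le2$. Lemma \ref{lem:cube} completes the proof.
\end{proof}

\begin{rem}
We do not know whether $d(C)$ itself is bounded in terms of $\gamma=1-2j_C^2$ for every $\gamma>0$. Theorem \ref{thm:main} settles this for $j_C\le17/32$, and Theorem \ref{thm:threshold} gives it for a projection of proportional dimension. By Lemma \ref{lem:cube}, an inequality $s_n\ge s>0$, valid for all norms in all dimensions, would settle it for $j_C<1/(2-s)$. For arbitrary norms, Lemma \ref{lem:halving} gives only $s_n\ge2^{1-n}$.
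\end{rem}

\end{document}
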